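\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathrm E}
\newcommand{\Pw}{\mathrm P}
\newcommand{\hH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{Finite Lyapunov exponents for parabolic Anderson systems\\ with fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the almost sure growth of the parabolic Anderson model on $\Z^d$ and on $\R^d$ when the noise is fractional in time with Hurst parameter $H\in(1/2,1)$. First we prove that the Lyapunov exponent exists and is finite. On the lattice this closes the gap between the rates $t$ and $t\sqrt{\log t}$ left open by Kalbasi, Mountford and Viens. Then we determine how the exponent behaves for weak and for strong noise. On $\Z$, the weak noise power law changes at $H=3/4$.
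\end{abstract}

\section{Introduction}

The parabolic Anderson model describes a quantity that diffuses while it is created and destroyed at random rates. It appears in population dynamics, in chemical kinetics and in the theory of directed polymers, and it is the linearization at zero of many stochastic reaction--diffusion systems, see \cite{CM,GM,Konig}. We consider the lattice system
\begin{equation}\label{pam}
 du_i(t)=\frac1{2d}\sum_{j\sim i}\big(u_j(t)-u_i(t)\big)\,dt+\beta\,u_i(t)\,dB_i^H(t),\qquad i\in\Z^d,
\end{equation}
where $\beta>0$ and the $B^H_i$ are independent fractional Brownian motions (fBm) with Hurst parameter $H$. We also consider its counterpart on $\R^d$. The Feynman--Kac solution of \eqref{pam} (see \cite{KM}) that starts from a unit mass at the origin has total mass
\begin{equation}\label{Zintro}
 Z_t=\E\exp\Big(\beta\int_0^t dB^H_{X_s}(s)\Big),
\end{equation}
where $\E$ averages over a simple random walk $X$. The basic question is how fast $Z_t$ grows for a typical realization of the noise.

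For $H=1/2$ the Lyapunov exponent $\lambda(\beta)=\lim t^{-1}\log Z_t$ is finite, and its strong noise asymptotics are known \cite{CM,CKM,CMS}. For a Gaussian potential that is constant in time, which is the formal case $H=1$, $\log Z_t$ has order $t\sqrt{\log t}$ \cite{GM}. Fractional environments were studied by Viens and Zhang \cite{VZ} for spatially periodic fields, and by Kalbasi, Mountford and Viens \cite{KMV} for \eqref{pam}. The latter authors proved that $\lambda(\beta)$ exists and is finite for $H\le1/2$. For $H>1/2$ they proved that it exists in $(0,+\infty]$ and that $\log Z_t=O(t\sqrt{\log t})$, and they left open whether it is finite. The usual bound by the mean is of no help here, because the path that never jumps already gives $\EE Z_t\ge\exp(\beta^2t^{2H}/2-t)$. On $\R^d$ the Feynman--Kac solution was constructed in \cite{HNS}, and its moments also grow faster than exponentially \cite{CHSX}. We know of no earlier determination of its almost sure growth rate in time.

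We settle this problem. For every $d\ge1$, $H\in(1/2,1)$ and $\beta>0$ we prove that $0<\lambda(\beta)<\infty$ (Theorem \ref{tmain}). The result holds on $\Z^d$ and on $\R^d$ for a general class of spatial covariances, as soon as the exponent in the Feynman--Kac formula is square integrable. It covers the fractional Brownian sheet in the range $2H+\sum_iH_i>d+1$ of \cite{HNS}, where $\lambda$ turns out to be an exact power of $\beta$ (Corollary \ref{csheet}). For \eqref{pam} we also find both asymptotic regimes. As $\beta\to0$,
\begin{equation}\label{weakintro}
\begin{aligned}
 \lambda(\beta)&\sim\beta^2\,H(2H-1)\int_0^\infty s^{2H-2}\,\Pw(X_s=0)\,ds &&\text{if } d\ge2 \text{ or } H<3/4,\\
 \lambda(\beta)&\sim\frac{3}{4\sqrt{2\pi}}\,\beta^2\log(1/\beta) &&\text{if } d=1,\ H=3/4,\\
 \lambda(\beta)&\asymp\beta^{4/(4H-1)} &&\text{if } d=1,\ H>3/4
\end{aligned}
\end{equation}
(Corollary \ref{cweak}). As $\beta\to\infty$,
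\begin{equation}\label{strongintro}
 \lambda(\beta)\sim\Lambda\,\beta^{1/H}\big(H^{-1}\log\beta\big)^{1-1/H},
\end{equation}
where $\Lambda\in(0,\infty)$ is the constant of a last passage problem (Theorem \ref{tstrong}). In the third line of \eqref{weakintro} we obtain the order but not a constant.

Our proof loosely resembles the stability argument of Bessaih, Garrido-Atienza, Han and Schmalfu{\ss} \cite{BGHS} for lattice systems whose noise intensities are square summable. They restart the equation on consecutive intervals and cut it off at a level set by the noise on each interval. They then multiply the one-step bounds with a discrete Gronwall lemma, and use temperedness to absorb the random constants. There are two main differences. First, in \eqref{pam} the supremum of the noise over all sites is infinite. We therefore bound the one-step growth factors by a tempered envelope in \emph{space}, centered at the current position of the path. Second, we cut off the \emph{memory} of the noise rather than the amplitude of the solution. For a noise that forgets its past after $m$ steps, we choose an envelope of slope $1/m$, and the loss per step is then only of order $\log m$. The part of fractional noise with memory $m$ has size $m^{H-1}$. Hence the losses are summable over dyadic values of $m$.

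Several tools come from elsewhere. The representation of fBm by rectangular pulses is classical, see \cite{KT}. Coarse graining combined with fractional moments is a standard method for directed polymers \cite{CV,Lacoin}. The reduction of the strong noise limit to a last passage problem follows the Brownian case \cite{CKM,CMS}. A different multiscale argument gives finiteness of the exponent for function-valued lattice potentials under a space-time mixing hypothesis \cite{EdHM}. The recent preprint \cite{Deya} treats the construction and discrete approximation of a renormalized fractional model, which we do not consider.

Section \ref{s2} introduces the noise and collects moment estimates. In Section \ref{s3} we prove that the Lyapunov exponent exists and is finite, and in Section \ref{s4} we study its asymptotics. The appendix, Section \ref{s5}, contains the lemma on tempered envelopes and a concentration inequality.

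\section{Preliminaries}\label{s2}

Let $S$ be $\Z^d$ with the counting measure or $\R^d$ with the Lebesgue measure. We write $|\cdot|$ for the $\ell^1$ norm. Let $X$ be the simple random walk with jump rate one in the first case, and standard Brownian motion in the second. It starts at $0$, its transition density is $p_t$, and $\Pw,\E$ denote its law and expectation. The symbols $\PP,\EE$ refer to the noise, which is independent of $X$. Unless stated otherwise, constants $c,C$ depend only on $d$ and $H$.

For $\tau>0$ put $\ell=\lceil\sqrt\tau\,\rceil$ if $S=\Z^d$, and $\ell=\sqrt\tau$ if $S=\R^d$. Then
\begin{equation}\label{heat}
 \sup_{s\le\tau}\E e^{4|X_s|/\ell}\le C,\qquad p_\tau(y)\le C\ell^{-d}e^{-2|y|/\ell}.
\end{equation}
The first bound follows from the explicit Laplace transform of $X_s$. The second follows from the first, since $p_\tau(y)\le2\|p_{\tau/2}\|_\infty\Pw(|X_{\tau/2}|\ge|y|/2)$.

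The noise is centered and Gaussian, with covariance $\gamma(t-s)Q(x-y)$. Our standing assumptions are the following.
\begin{itemize}
\item[(\textbf{A1})] $H\in(1/2,1)$ and $\gamma(t)=H(2H-1)|t|^{2H-2}$.
\item[(\textbf{A2})] $Q(x)=\int_S\phi(y)\phi(y-x)\,dy$ for a measurable $\phi:S\to[0,\infty]$ that does not vanish almost everywhere.
\item[(\textbf{A3})] With $q(s)=\E\, Q(X_s)$, we have $\int_0^1\gamma(s)q(s)\,ds<\infty$.
\end{itemize}
System \eqref{pam} corresponds to $\phi=Q=1_{\{0\}}$ and $q(s)=p_s(0)$. We call this the \emph{independent lattice case}.

Note that $q(s)=\|p_{s/2}*\phi\|_{L^2}^2$. Hence $q$ is nonincreasing, it is finite on $(0,\infty)$ by (\textbf{A3}), and it is strictly decreasing by Plancherel's theorem. The Cauchy--Schwarz inequality gives
\begin{equation}\label{shiftq}
 \E\, Q(x+X_s)\le q(s),\qquad x\in S .
\end{equation}
We set
\[
 \Gamma(T)=\int_0^T\gamma(s)q(s)\,ds,\qquad G(T)=\int_0^Tq(s)\,ds .
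\]
The function $\Gamma$ is increasing and concave, $\Gamma(0)=0$, and $\gamma(T)G(T)\le\Gamma(T)$. For $\beta>0$ we define the time scale $T_\beta\in(0,\infty)$ by
\begin{equation}\label{Tbeta}
 \beta^2\,T_\beta\,\Gamma(T_\beta)=1 .
\end{equation}

\medskip
We now construct the noise. A \emph{pulse} is a time interval $[v,v+L]$, identified with the point $(v,L)\in\R\times(0,\infty)$. Let $W$ be a white noise on $\R\times(0,\infty)\times S$ with intensity $c_HL^{2H-4}\,dv\,dL\,dy$, where $c_H=H(2H-1)(2-2H)(3-2H)$. For a Borel set $D$ of pulses and a bounded time interval $I$, define
\[
 h^D_I(X)(v,L,y)=1_D(v,L)\int_{I\cap[v,v+L]}\phi(y-X_s)\,ds,\qquad
 \hH^D_I=W\big(h_I^D(X)\big),\qquad R_I^D=\|h^D_I(X)\|^2 ,
\]
where the norm is that of $L^2$ of the intensity. We call $\hH^D_I$ the \emph{energy} of the path. An expansion in an orthonormal basis makes it jointly measurable in $(X,W)$. By Tonelli's theorem,
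\begin{equation}\label{cov}
\begin{aligned}
 \big\langle h^D_I(X),h^D_J(X')\big\rangle&=\int_I\int_J\gamma^D(s,r)\,Q(X_s-X'_r)\,dr\,ds,\\
 \gamma^D(s,r)&=c_H\iint_D1_{\{s,r\in[v,v+L]\}}L^{2H-4}\,dv\,dL .
\end{aligned}
\end{equation}
We omit $D$ when it contains all pulses, and we write $t$ for $I=[0,t]$. Since
\[
 c_H\int_0^\infty(L-|u|)_+L^{2H-4}\,dL=\gamma(u),
\]
$\hH_t$ is the integral along $X$ of a noise with covariance $\gamma Q$. Moreover $\EE\E\hH_t^2=2\int_0^t(t-s)\gamma(s)q(s)\,ds$, so (\textbf{A3}) says exactly that the energy is square integrable.

The kernel of $D=\{L\le T\}$ is $\gamma^{\le T}(u)=c_H\int_0^T(L-|u|)_+L^{2H-4}dL$, with $u=s-r$. It is nonincreasing in $|u|$ and vanishes for $|u|\ge T$. Since $c_H\int_T^\infty L^{2H-3}dL=(3-2H)\gamma(T)$, we have
\begin{equation}\label{kern}
 \gamma^D\le2\gamma(T)\quad\text{if }D\subset\{L>T\},\qquad\qquad \gamma-2\gamma(T)\le\gamma^{\le T}\le\gamma .
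\end{equation}
Finally, we put
\[
 Z^D_t(\beta)=\E e^{\beta\hH^D_t},\qquad F^D_t(\beta)=\EE\log Z^D_t(\beta).
\]
In the independent lattice case, $Z_t(\beta)$ is the process \eqref{Zintro}.

The first lemma is a version of Khasminskii's moment bound.

\begin{lemma}\label{lmom}
Suppose that $\gamma^D(s,r)\le\tilde\gamma(|s-r|)$ with $\tilde\gamma$ nonincreasing. Let $\tau>0$, $K=\tau\int_0^\tau\tilde\gamma q$ and $0\le\theta<1/K$.

a) If $I$ has length at most $\tau$, then $\E(R^D_I/2)^n\le n!K^n$ for all $n$, and $\E e^{\theta R^D_I/2}\le(1-\theta K)^{-1}$.

b) If $\tilde\gamma=0$ on $(\tau,\infty)$, then $\E e^{\theta R_t^D/2}\le(1-\theta K)^{-\lceil t/\tau\rceil}$ for all $t>0$.

c) For every $t$, all exponential moments of $R_t$ are finite.

d) The variables $\rho_j=R_{[j,j+1]}$ are independent and identically distributed, and $R_n\le Cn^{2H-1}\sum_{j<n}\rho_j$.
\end{lemma}

\begin{proof}
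Let $A_s=\int_0^\tau\tilde\gamma(r)Q(X_{s+r}-X_s)\,dr$. Its law does not depend on $s$. By the Markov property, \eqref{shiftq} and the monotonicity of $\tilde\gamma$,
\[
 \E A_0^n\le n!\int_{0=r_0<r_1<\dots<r_n<\tau}\ \prod_{i=1}^n\tilde\gamma(r_i-r_{i-1})\,q(r_i-r_{i-1})\,dr\le n!\,(K/\tau)^n .
\]
Since $R^D_I/2\le\int_IA_s\,ds$, Jensen's inequality gives a).

For b), put $n=\lceil t/\tau\rceil$. Then $R_t^D/2\le\tau^{-1}\int_0^\tau\sum_{j<n}\tau A_{s+j\tau}\,ds$. For fixed $s$ the $n$ summands are independent, and Jensen's inequality applies again.

For c), split $[0,t]$ into $n$ equal intervals $I_j$. Then $R_t\le n\sum_jR_{I_j}$, with independent terms. By a), $\E e^{\theta'nR_{I_j}}<\infty$ when $2\theta't\,\Gamma(t/n)<1$. For given $\theta'$ this holds for large $n$.

For d), note that $\rho_j$ depends only on the increments of $X$ on $[j,j+1]$. Let $h_j=h_{[j,j+1]}(X)$ and $\phi_j=\int_j^{j+1}\phi(\cdot-X_s)\,ds$. By \eqref{cov}, $\gamma(1)\|\phi_j\|^2_{L^2}\le\rho_j$. For $|i-j|\ge2$ we get
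\[
 \langle h_i,h_j\rangle\le\gamma(|i-j|-1)\langle\phi_i,\phi_j\rangle_{L^2}\le(|i-j|-1)^{2H-2}\sqrt{\rho_i\rho_j}.
\]
For $|i-j|\le1$ we have $\langle h_i,h_j\rangle\le\sqrt{\rho_i\rho_j}$. Now use $2\sqrt{\rho_i\rho_j}\le\rho_i+\rho_j$ and sum over $i,j<n$.
\end{proof}

\begin{lemma}\label{lconv}
a) $F^D_t$ is convex in $\beta$, and $0\le F_t^D(\beta)\le\log\E e^{\beta^2R_t^D/2}<\infty$.

b) If $D\subset D'$, then $F^D_t\le F_t^{D'}$.

c) Let $D$ be the disjoint union of finitely or countably many sets $D_k$, and let $w_k>0$ with $\sum_kw_k=1$. Then
\[
 F_t^D(\beta)\le\sum_kw_kF_t^{D_k}(\beta/w_k).
\]
\end{lemma}

\begin{proof}
Convexity is H\"older's inequality. The two bounds in a) are Jensen's inequality for $\E$ and for $\EE$.

For b), let $\langle\cdot\rangle$ be the average over paths with weight $e^{\beta\hH^D_t}/Z^D_t$. Then $\log Z^{D'}_t\ge\log Z_t^D+\beta\langle\hH_t^{D'\setminus D}\rangle$. Given the noise in $D$, the last term has mean zero.

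For c), replace each energy $\hH$ by $\hH-\E\hH$. This does not change the functions $F$, and it makes all the logarithms nonnegative. The energies of the $D_k$ add up to that of $D$ almost surely. The claim follows from H\"older's inequality for finite sums, Fatou's lemma and monotone convergence.
\end{proof}

\section{Existence and finiteness of the Lyapunov exponent}\label{s3}

We begin with the pulses of one dyadic size. The noise is averaged only over steps of length $\tau$, which may be much shorter than the pulses. The next lemma shows that this costs only a logarithmic factor.

\begin{lemma}\label{lscale}
Let $0<\tau\le\min\{T,t\}$ and $\beta^2\gamma(T)\,\tau G(\tau)\le1/32$. Then, for $D=\{T<L\le2T\}$,
\[
 F^D_t(\beta)\le C\,\frac t\tau\,\log\frac{2T}\tau .
\]
\end{lemma}

\begin{proof}
Divide $[0,t]$ into consecutive intervals of length $\tau$, the last one possibly shorter. Split the energy into the contributions of the even and of the odd intervals. By the Cauchy--Schwarz inequality, it suffices to treat each contribution separately with $2\beta$ in place of $\beta$. For the family that contains the first interval, we shift time by $\tau$ and let the path run freely during $[0,\tau]$. By the concavity of the logarithm and the spatial stationarity of the noise, this can only increase the expected logarithm. Hence it is enough to bound $\EE\log\tilde Z$, where
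\[
 \tilde Z=\E\exp\Big(2\beta\sum_{j<n}\hH^D_{J_j}\Big),\qquad n=\lceil t/\tau\rceil\le 2t/\tau,
\]
and each $J_j$ is a possibly empty subinterval of $[(2j+1)\tau,(2j+2)\tau]$.

We first estimate one step. With $\ell$ as in \eqref{heat}, set
\[
 U_j(y)=\E\Big[\exp\big(2\beta\hH^D_{J_j}+|X_{(2j+2)\tau}-y|/\ell\big)\,\Big|\,X_{(2j+1)\tau}=y\Big].
\]
By \eqref{kern}, Lemma \ref{lmom} a) applies with $\tilde\gamma=2\gamma(T)$ and $\theta=8\beta^2$, and $\theta K\le1/2$. Therefore
\[
 \EE U_j(y)\le\big(\E e^{4\beta^2R^D_{J_j}}\big)^{1/2}\big(\E e^{2|X_\tau|/\ell}\big)^{1/2}\le C .
\]
For $x\in S$, let $z(x)\in\Z^d$ be the index of the cube $\ell z+[0,\ell)^d$ that contains $x$. If $z(x)=z$, then \eqref{heat} gives
\begin{align*}
 \E\Big[\exp\big(2\beta\hH^D_{J_j}+|X_{(2j+2)\tau}-x|/\ell\big)\,\Big|\,X_{2j\tau}=x\Big]
 &\le\int_Sp_\tau(y-x)e^{|y-x|/\ell}U_j(y)\,dy\\
 &\le C\ell^{-d}\int_Se^{-|y-\ell z|/\ell}U_j(y)\,dy=:e^{Y_j(z)} .
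\end{align*}
In particular $\EE e^{Y_j(z)}\le C$.

Next we multiply these bounds. Fix the noise and put $z_j=z(X_{2j\tau})$. By the Markov property,
\[
 \Pi=\prod_{j<n}\exp\Big(2\beta\hH^D_{J_j}+|X_{(2j+2)\tau}-X_{2j\tau}|/\ell-Y_j(z_j)\Big)
\]
satisfies $\E\Pi\le1$. Since $|z_{j+1}-z_j|\le|X_{(2j+2)\tau}-X_{2j\tau}|/\ell+d$, it follows that
\[
 \log\tilde Z\le dn+\sup_{z_0=0,\,z_1,\dots,z_n}\ \sum_{j<n}\big(Y_j(z_j)-|z_{j+1}-z_j|\big).
\]
The variables $Y_j(\cdot)$ depend only on pulses of length at most $2T$ that meet $[2j\tau,(2j+2)\tau]$. Hence Lemma \ref{lenv} applies with $m=\lceil T/\tau\rceil+1$, and it gives $\EE\log\tilde Z\le Cn\log(2T/\tau)$.
\end{proof}

The dyadic sizes can now be added up. This is the step that uses $H<1$.

\begin{lemma}\label{llong}
There are constants $c_1,C_1>0$ such that, if $0<\tau\le\min\{T,t\}$ and $\beta^2\gamma(T)\tau G(\tau)\le c_1$, then
\[
 F_t^{\{L>T\}}(\beta)\le C_1\frac t\tau\log\frac{2T}{\tau}.
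\]
\end{lemma}

\begin{proof}
For $k\ge0$ let $D_k=\{2^kT<L\le2^{k+1}T\}$ and
\begin{equation}\label{weights}
 w_k=(1-2^{H-1})\,2^{k(H-1)} .
\end{equation}
Then $\sum_kw_k=1$ and $\gamma(2^kT)/w_k^2=\gamma(T)/w_0^2$. With $c_1=w_0^2/32$, Lemma \ref{lscale} applies to every $D_k$ with $\beta/w_k$ in place of $\beta$. By Lemma \ref{lconv} c),
\[
 F_t^{\{L>T\}}(\beta)\le C\frac t\tau\sum_{k\ge0}w_k\log\frac{2^{k+1}T}\tau\le C_1\frac t\tau\log\frac{2T}\tau . \qedhere
\]
\end{proof}

\begin{lemma}\label{lupper}
Let $T>0$ and $\delta\in(0,1)$ satisfy $\beta^2T\Gamma(T)<(1-\delta)^2$ and $\beta^2T\gamma(T)G(T)\le c_1\delta^2$. Then
\begin{equation}\label{upper}
 \limsup_{t\to\infty}\frac{F_t(\beta)}t\le\frac1T\bigg[-\log\Big(1-\frac{\beta^2T\Gamma(T)}{(1-\delta)^2}\Big)+C_1\delta\bigg].
\end{equation}
In particular, $\limsup_{t\to\infty}F_t(\beta)/t\le C/T_\beta$ for every $\beta>0$.
\end{lemma}

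\begin{proof}
Apply Lemma \ref{lconv} c) to $\{L\le T\}$ and $\{L>T\}$, with weights $1-\delta$ and $\delta$. Bound the first term by Lemma \ref{lconv} a) and Lemma \ref{lmom} b), with $\tau=T$ and $\tilde\gamma=\gamma^{\le T}$. Bound the second term by Lemma \ref{llong} with $\tau=T$. This proves \eqref{upper}.

For the last claim take $\delta=1/2$ and $T=\eps T_\beta$, with $\eps=\min\{1/8,c_1/4\}$. Then $\beta^2T\gamma(T)G(T)\le\beta^2T\Gamma(T)\le\eps$, so both conditions hold.
\end{proof}

To obtain a limit, we use the pulses that are contained in $[0,t]$. Let
\[
 I_t=\{(v,L):[v,v+L]\subset[0,t]\},\qquad a_t(\beta)=F_t^{I_t}(\beta),\qquad V_t=\beta\big(\hH_t^{I_t}-\E\hH^{I_t}_t\big).
\]
Then $a_t(\beta)=\EE\log\E e^{V_t}$. If $X'$ is an independent copy of $X$, then $X_s-X'_r$ has the law of $X_{s+r}$. Hence \eqref{cov} yields
\begin{equation}\label{varV}
 \EE\E V_t^2=\beta^2\int_0^t\int_0^t\gamma^{I_t}(s,r)\big[q(|s-r|)-q(s+r)\big]\,ds\,dr>0 .
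\end{equation}
We are ready for the main result.

\begin{theorem}\label{tmain}
Assume {\rm(\textbf{A1})--(\textbf{A3})}. For every $\beta>0$ there is a deterministic number $\lambda(\beta)$ such that
\[
 \lim_{t\to\infty}\frac1t\log Z_t(\beta)=\lambda(\beta)\qquad\text{almost surely and in }L^1(\PP).
\]
Moreover, $\lambda(\beta)=\sup_{t>0}a_t(\beta)/t$ and
\[
 0<\lambda(\beta)\le C/T_\beta<\infty .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: definition of $\lambda$.} We claim that $a_{t+s}\ge a_t+a_s$. By Lemma \ref{lconv} b), we may keep only the pulses contained in $[0,t]$ or in $[t,t+s]$. The partition function then equals
\[
 Z^{I_t}_t\int_S Z'(y)\,\pi(dy).
\]
Here $\pi$ is the law of $X_t$ under the weight $e^{\beta\hH^{I_t}_t}/Z_t^{I_t}$, and $Z'(y)$ is the partition function of the second time interval started at $y$. The field $Z'$ is independent of $\pi$, and $\EE\log Z'(y)=a_s$ for every $y$. Jensen's inequality proves the claim.

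Since $a_t\ge0$, Fekete's lemma shows that $a_t(\beta)/t$ converges to $\lambda(\beta):=\sup_ta_t(\beta)/t$. By \eqref{varV} and the strict Jensen inequality, $\lambda(\beta)>0$. As $a_t\le F_t$, Lemma \ref{lupper} gives $\lambda(\beta)\le C/T_\beta$. The function $\lambda$ is finite and convex on $(0,\infty)$, and hence continuous.

\emph{Step 2: convergence of the means.} Take $T\ge1$ and define $\delta$ by $c_1\delta^2=\beta^2\gamma(T)G(1)$. Thus $\delta$ is a multiple of $T^{H-1}$, and we take $T$ so large that $\delta<1/2$. For $t>2T$, split the pulses into $I_t$, $D'=\{L\le T\}\setminus I_t$ and $D''=\{L>T\}\setminus I_t$.

A pulse in $D'$ can meet $[0,t]$ only inside $[0,T]$ or only inside $[t-T,t]$. Hence $R_t^{D'}\le R_{[0,T]}+R_{[t-T,t]}$. By Lemma \ref{lconv} a) and Lemma \ref{lmom} c), $F_t^{D'}(\beta/\delta)$ is bounded in $t$. By Lemma \ref{lconv} b) and Lemma \ref{llong} with $\tau=1$, we have $F_t^{D''}(\beta/\delta)\le C_1t\log(2T)$. Lemma \ref{lconv} c) with weights $1-2\delta,\delta,\delta$ now gives
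\[
 \limsup_{t\to\infty}\frac{F_t(\beta)}t\le(1-2\delta)\,\lambda\Big(\frac\beta{1-2\delta}\Big)+C_1\delta\log(2T).
\]
Letting $T\to\infty$ and recalling that $F_t\ge a_t$, we obtain $F_t(\beta)/t\to\lambda(\beta)$.

\emph{Step 3: integer times.} We use Lemma \ref{lconc} with $t=n$ and $\theta=n^{-H}$. By Lemma \ref{lmom} c) and d), for fixed $\beta$ and $\delta$ the remainder in that lemma satisfies
\[
 \Theta\le\delta\, n\log\E\exp\big(C\beta^2\delta^{-1}n^{H-1}\rho_0\big)=O(n^H).
\]
Let $\eps>0$. Apply the first inequality of Lemma \ref{lconc} at $\beta$, and the second one with $(1-\delta)\beta$ in place of $\beta$. If $\delta$ is small enough, then Markov's inequality, Step 2 and the continuity of $\lambda$ give
\begin{equation}\label{tail}
 \PP\big(|n^{-1}\log Z_n(\beta)-\lambda(\beta)|>\eps\big)\le2\exp(-\eps n^{1-H}/2)\qquad\text{for all large }n.
\end{equation}
The Borel--Cantelli lemma yields almost sure convergence along the integers.

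\emph{Step 4: real times.} Fix the path $X$. The covariances \eqref{cov} are nonnegative, so $R_{[s,t]}\le R_{[n,t]}-R_{[n,s]}$ for $n\le s\le t$. The increments of the Gaussian process $t\mapsto\hH_{[n,t]}$ are therefore dominated in $L^2$ by those of a time-changed Brownian motion. By Dudley's bound and Gaussian concentration \cite{LT}, this process has a continuous version, and $M_n=\sup_{t\in[n,n+1]}|\hH_{[n,t]}|$ satisfies
\[
 \EE e^{\theta M_n}\le2\exp\big(C\theta\sqrt{\rho_n}+\theta^2\rho_n/2\big),\qquad\theta>0 .
\]
Thus $\EE\E e^{\theta M_n}$ is bounded in $n$, and $\log\E e^{\theta M_n}=O(\log n)$ almost surely. For $t\in[n,n+1]$ and $\delta\in(0,1)$, H\"older's inequality gives
\begin{align*}
 \log Z_t(\beta)&\le(1-\delta)\log Z_n\big(\beta/(1-\delta)\big)+\delta\log\E e^{\beta M_n/\delta},\\
 \log Z_n\big((1-\delta)\beta\big)&\le(1-\delta)\log Z_t(\beta)+\delta\log\E e^{\beta M_n/\delta}.
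\end{align*}
Divide by $t$, use Step 3, and let $\delta\to0$ along a sequence. This proves almost sure convergence.

Finally, $\EE|\E\hH_t|\le(\E R_t)^{1/2}=O(t^H)$ by Lemma \ref{lmom} d). The nonnegative variables $t^{-1}(\log Z_t-\beta\E\hH_t)$ therefore converge to $\lambda(\beta)$ in probability, and their means converge to $\lambda(\beta)$ as well. Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

On $\R^d$, assumption (\textbf{A2}) holds for two standard families. One is the Riesz kernel $Q(x)=\|x\|_2^{-\alpha}$ with $0<\alpha<d$, for which $\phi$ is a multiple of $\|x\|_2^{-(d+\alpha)/2}$. The other is the kernel $Q(x)=\prod_iH_i(2H_i-1)|x_i|^{2H_i-2}$ of a fractional Brownian sheet with $H_i\in(1/2,1)$, for which $\phi$ is a multiple of $\prod_i|x_i|^{H_i-3/2}$. In the second case we set $\alpha=\sum_i(2-2H_i)$.

\begin{corollary}\label{csheet}
Let $S=\R^d$, let $Q$ be one of these two kernels, and assume $\alpha<4H-2$. For the sheet this means $2H+\sum_iH_i>d+1$. Then $0<\lambda(1)<\infty$ and, for every $\beta>0$,
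\[
 \lim_{t\to\infty}\frac1t\log Z_t(\beta)=\lambda(1)\,\beta^{4/(4H-\alpha)}\qquad\text{almost surely and in }L^1(\PP).
\]
\end{corollary}

\begin{proof}
We have $q(s)=q(1)s^{-\alpha/2}$ with $q(1)<\infty$, so (\textbf{A3}) is equivalent to $\alpha<4H-2$. By \eqref{cov} and Brownian scaling, $F_{ct}(\beta)=F_t(c^{H-\alpha/4}\beta)$ for all $c>0$. Hence $c\lambda(\beta)=\lambda(c^{H-\alpha/4}\beta)$, and the claim follows from Theorem \ref{tmain}.
\end{proof}

\begin{remark}
Let $u$ be the Feynman--Kac solution with initial condition identically one. By time reversal, $u(t,x)$ has the law of $Z_t$ for each fixed $(t,x)$. Thus $t^{-1}\log u(t,x)\to\lambda(\beta)$ in $L^1$. By \eqref{tail}, the convergence also holds almost surely along the integers.
\end{remark}

\section{Asymptotic behavior of the Lyapunov exponent}\label{s4}

We first consider weak noise. The upper bound will come from \eqref{upper}. For the lower bound we expand $a_T$ to second order. Put
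\[
 J(\sigma)=\int_0^\sigma\gamma^{\le\sigma}(u)\big[q(u)-q(2\sigma)\big]\,du,\qquad\sigma>0 .
\]

\begin{lemma}\label{llower}
If $\beta^2T\Gamma(T)\le1$ and $0<\eta\le1/8$, then
\begin{equation}\label{lower}
 T\lambda(\beta)\ge(1-4\eta)\,\beta^2T\,J(\eta T)-C\big(\beta^2T\Gamma(T)\big)^{3/2}.
\end{equation}
In addition,
\begin{equation}\label{Jb}
 J(\sigma)\ge\Gamma(\sigma)-C\gamma(\sigma)G(\sigma),\qquad J(\sigma)\ge c\,\sigma\gamma(\sigma)\big[q(\sigma)-q(2\sigma)\big].
\end{equation}
\end{lemma}

\begin{proof}
Write $V=V_T$ and $\psi(v)=\min\{e^v-1-v,\,v^2/2\}$. Then $0\le\psi(v)\le v^2/2$ and $\psi(v)\ge v^2/2-|v|^3/6$. As $\E V=0$, we have $\E e^V\ge1+\E\psi(V)$. Using $\log(1+x)\ge x-x^2/2$ for $x\ge0$, we obtain
\[
 T\lambda(\beta)\ge a_T(\beta)\ge\tfrac12\EE\E V^2-\tfrac16\EE\E|V|^3-\tfrac18\EE\E V^4 .
\]
By Lemma \ref{lmom} a), $\EE\E V^4\le48\beta^4\E R_T^2\le C(\beta^2T\Gamma(T))^2$. The last two terms therefore give the error in \eqref{lower}.

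The integrand in \eqref{varV} is nonnegative. With $\sigma=\eta T$, restrict the integral to $s\in[2\sigma,T-2\sigma]$ and $|r-s|\le\sigma$. On this set $s+r\ge2\sigma$. Moreover, every pulse of length at most $\sigma$ that contains $s$ lies in $[0,T]$, so that $\gamma^{I_T}(s,r)\ge\gamma^{\le\sigma}(s-r)$. Hence $\frac12\EE\E V^2\ge(1-4\eta)\beta^2TJ(\sigma)$, and \eqref{lower} follows.

The first bound in \eqref{Jb} follows from \eqref{kern} and
\[
 q(2\sigma)\int_0^\sigma\gamma(u)\,du=\frac{\sigma q(2\sigma)\gamma(\sigma)}{2H-1}\le C\gamma(\sigma)G(\sigma).
\]
The second holds because $\gamma^{\le\sigma}(u)\ge c\gamma(\sigma)$ for $u\le\sigma/2$.
\end{proof}

\begin{theorem}\label{tweak}
Assume {\rm(\textbf{A1})--(\textbf{A3})}.

a) If $\gamma(T)G(T)=o(\Gamma(T))$ as $T\to\infty$, then $\lambda(\beta)\sim1/T_\beta=\beta^2\Gamma(T_\beta)$ as $\beta\to0$. The condition holds in particular when $\Gamma(\infty)<\infty$.

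b) If $s^{\alpha/2}q(s)$ has a positive finite limit as $s\to\infty$ for some $\alpha\in(0,4H-2)$, then $\lambda(\beta)\asymp\beta^{4/(4H-\alpha)}$ as $\beta\to0$.
\end{theorem}

\begin{proof}
Fix $\eps\in(0,1)$ and put $T=\eps T_\beta$. Then $T\to\infty$ as $\beta\to0$.

a) For fixed $\eta\in(0,1)$ we have $\Gamma(T)-\Gamma(\eta T)\le\eta^{2H-2}\gamma(T)G(T)$. Hence $\Gamma$ is slowly varying at infinity. Consequently
\[
 \beta^2T\Gamma(T)\to\eps,\qquad\beta^2T\gamma(T)G(T)\to0 .
\]
We may thus apply \eqref{upper} with any small fixed $\delta$, and then let $\delta\to0$. This gives
\[
 \limsup_{\beta\to0}T_\beta\lambda(\beta)\le-\eps^{-1}\log(1-\eps).
\]
By \eqref{Jb}, $J(\eta T)\ge(1-o(1))\Gamma(T)$. So \eqref{lower} gives
\[
 \liminf_{\beta\to0}T_\beta\lambda(\beta)\ge1-4\eta-C\eps^{1/2}.
\]
Now let $\eps,\eta\to0$. If $\Gamma(\infty)<\infty$, then $\gamma(T)G(T)=\int_0^T(s/T)^{2-2H}\gamma(s)q(s)\,ds\to0$ by dominated convergence.

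b) Here constants may also depend on $q$. We have $\Gamma(T)\asymp T^{2H-1-\alpha/2}$ for large $T$, and hence $1/T_\beta\asymp\beta^{4/(4H-\alpha)}$. The upper bound is contained in Theorem \ref{tmain}.

By the second bound in \eqref{Jb}, $J(T/8)\ge c\Gamma(T)$ for large $T$. Since $\Gamma$ is increasing and concave, $x=\beta^2T\Gamma(T)$ lies in $[\eps^2,\eps]$. Now \eqref{lower} gives $T\lambda(\beta)\ge cx-Cx^{3/2}$. For a small fixed $\eps$, the right hand side is bounded below by a positive constant.
\end{proof}

\begin{corollary}\label{cweak}
In the independent lattice case, the asymptotics \eqref{weakintro} hold.
\end{corollary}

\begin{proof}
By the local limit theorem, $q(s)=p_s(0)\sim(d/(2\pi s))^{d/2}$. Thus $\Gamma(\infty)<\infty$ exactly when $d>4H-2$, that is, when $d\ge2$ or $H<3/4$. In this case Theorem \ref{tweak} a) applies.

If $d=1$ and $H=3/4$, then $\gamma(T)G(T)$ is bounded for $T\ge1$, and $\Gamma(T)\sim\frac{3}{8\sqrt{2\pi}}\log T$. Hence $\log T_\beta\sim2\log(1/\beta)$, and a) applies again.

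If $d=1$ and $H>3/4$, we use b) with $\alpha=1$.
\end{proof}

\medskip
We turn to strong noise. For the rest of this section we work in the independent lattice case. The energy of the constant path at $x$ is an fBm $B_x=B_x^H$. For any nearest neighbor path $\pi$ with finitely many jumps, $\hH_t(\pi)$ is the sum of the increments of $B_x$ over the intervals on which $\pi$ stays at $x$. We denote by $N_t(\pi)$ the number of jumps of $\pi$ in $[0,t]$, and we define
\[
 g(t)=\EE\sup_{\pi:\ \pi_0=\pi_t=0}\big(\hH_t(\pi)-N_t(\pi)\big),\qquad\Lambda=\sup_{t>0}\frac{g(t)}t .
\]
The function $g$ is nonnegative and superadditive, so $\Lambda=\lim_{t\to\infty}g(t)/t$. By self-similarity, for $\beta,\mu>0$,
\begin{equation}\label{gscal}
 \EE\sup_{\pi:\ \pi_0=\pi_t=0}\big(\beta\hH_t(\pi)-\mu N_t(\pi)\big)=\mu\, g\big((\beta/\mu)^{1/H}t\big).
\end{equation}

\begin{lemma}\label{lLambda}
We have $0<\Lambda<\infty$.
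\end{lemma}

\begin{proof}
Compare the constant path with a path that visits one neighbor and returns. Their energies differ by a nondegenerate Gaussian variable, so $g(1)>0$.

For the upper bound let $D_0=\{L\le1\}$ and $D_k=\{2^{k-1}<L\le2^k\}$ for $k\ge1$. Let $B_x^k$ and $\hH^k$ be the contributions of $D_k$ to $B_x$ and $\hH$, and take $w_k$ from \eqref{weights}. By \eqref{kern},
\[
 \EE|B^k_x(t)-B_x^k(s)|^2\le Cw_k^2|t-s|^{2H},\qquad|t-s|\le1 .
\]
Let $\zeta^k_j(x)$ be the $1/2$-H\"older seminorm of $B_x^k/w_k$ on $[j,j+1]$. Since $H>1/2$, the theorems of Kolmogorov and Fernique give a constant $\nu$, independent of $k,j,x$, such that $\EE\exp(\zeta_j^k(x)^2/\nu)\le2$. In particular, $B_x=\sum_kB_x^k$ locally uniformly, almost surely. Put
\[
 Y^k_j(x)=\log\sum_{y\in\Z^d}\exp\big(\zeta_j^k(y)^2/\nu-|y-x|\big),
\]
so that $\EE e^{Y_j^k(x)}\le C$.

Suppose that $\pi_j=x$ and that $\pi$ makes $l$ jumps in $(j,j+1]$. It has at most $l+1$ intervals of constancy there. By the Cauchy--Schwarz inequality,
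\[
 w_k^{-1}\hH^k_{[j,j+1]}(\pi)\le\sqrt{l+1}\max_{|y-x|\le l}\zeta^k_j(y)\le Y_j^k(x)+l+\frac\nu4(l+1).
\]
Also $|\pi_{j+1}-\pi_j|\le l$. With $\mu=2+\nu/4$ we conclude that
\[
 w_k^{-1}\hH^k_n(\pi)-\mu N_n(\pi)\le\frac{\nu n}4+\sum_{j<n}\big(Y_j^k(\pi_j)-|\pi_{j+1}-\pi_j|\big).
\]
By Lemma \ref{lenv} with $m=2^k+1$, the expected supremum of the left hand side over paths starting at $0$ is at most $C(k+1)n$. These suprema are at least $B_0^k(n)/w_k$, and $\sum_k\EE|B_0^k(n)|<\infty$. So we may multiply by $w_k$ and sum over $k$, which gives
\[
 \EE\sup_{\pi:\ \pi_0=0}\big(\hH_n(\pi)-\mu N_n(\pi)\big)\le Cn\sum_k(k+1)w_k\le Cn.
\]
By \eqref{gscal}, $\Lambda<\infty$.
\end{proof}

The next lemma allows us to pin the endpoint of the path. Set
\[
 Z_t(x)=\E\big[e^{\beta\hH_t};X_t=x\big],\qquad b(t)=\EE\log Z_t(0).
\]

\begin{lemma}\label{lpin}
We have $\lambda(\beta)=\sup_{t>0}b(t)/t$.
\end{lemma}

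\begin{proof}
By the Markov property and stationarity, $nb(t)\le b(nt)\le F_{nt}(\beta)$. Hence $b(t)/t\le\lambda(\beta)$.

For the converse, restrict the paths counted in $Z_{2t}(0)$ to those with $X_t=x$. Stationarity and reflection symmetry give $2\EE\log Z_t(x)\le b(2t)$ for every $x$. We need a second bound for distant points. We have $R_t\le t^{2H}$ and $p_t(x)\le\Pw(N_t\ge|x|)\le e^{2t-|x|}$. So, for large $t$ and $|x|>t^2$,
\[
 \EE\log Z_t(x)\le\log p_t(x)+\beta^2t^{2H}/2\le-|x|/2 .
\]
As a function of the white noise, $\log Z_t(x)$ is Lipschitz with constant $\beta t^H$. With $\theta=t^{-H}\le1$, Gaussian concentration \cite{LT} therefore gives
\[
 e^{\theta F_t(\beta)}\le\EE Z_t(\beta)^\theta\le\sum_x\EE Z_t(x)^\theta\le e^{\beta^2/2}\sum_xe^{\theta\EE\log Z_t(x)}\le e^{\beta^2/2}\big(Ct^{2d}e^{\theta b(2t)/2}+1\big)
\]
for large $t$. Thus $F_t(\beta)\le\frac12\max\{b(2t),0\}+O(t^H\log t)$. Since $\lambda(\beta)>0$, the claim follows.
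\end{proof}

\begin{theorem}\label{tstrong}
In the independent lattice case, \eqref{strongintro} holds. That is,
\[
 \lim_{\beta\to\infty}\frac{\lambda(\beta)}{\beta^{1/H}(H^{-1}\log\beta)^{1-1/H}}=\Lambda\in(0,\infty).
\]
\end{theorem}

\begin{proof}
For $\mu>0$ write $\beta\hH_t=(\beta\hH_t-\mu N_t)+\mu N_t$, and recall that $\E e^{\mu N_t}=\exp(t(e^\mu-1))$. By \eqref{gscal} and Lemma \ref{lpin},
\[
 \lambda(\beta)\le\Lambda\beta^{1/H}\mu^{1-1/H}+e^\mu .
\]
Choose $\mu=(1-\eps)H^{-1}\log\beta$. Then $e^\mu=\beta^{(1-\eps)/H}$ is negligible, and $\eps\to0$ gives the upper bound.

For the lower bound fix $s>0$. Put $\mu=H^{-1}\log\beta$ and $\kappa=(\mu/\beta)^{1/H}=\mu^{1/H}e^{-\mu}$. Then $\kappa\to0$ as $\beta\to\infty$, and $\kappa\ge e^{-\mu}$ once $\mu\ge1$. By self-similarity, $Z_{\kappa s}(0)$ has the law of
\[
 \hat Z=e^{-\kappa s}\sum_{n\ge0}\Big(\frac\kappa{2d}\Big)^n\sum_{x_0,\dots,x_n}\ \int_{0<s_1<\dots<s_n<s}e^{\mu\hH_s(\pi)}\,ds_1\cdots ds_n .
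\]
Here the inner sum runs over nearest neighbor sequences with $x_0=x_n=0$, and $\pi$ is the path that jumps to $x_i$ at time $s_i$.

Fix the noise and one such path $\pi$. The energy is continuous in the jump times. Hence, for every $\eps>0$, it exceeds $\hH_s(\pi)-\eps$ on a set of jump times of positive volume, and this set does not depend on $\beta$. It follows that, almost surely,
\[
 \liminf_{\beta\to\infty}\mu^{-1}\log\hat Z\ge\sup_{\pi:\ \pi_0=\pi_s=0}\big(\hH_s(\pi)-N_s(\pi)\big).
\]
The term $n=0$ gives the integrable lower bound $\mu^{-1}\log\hat Z\ge B_0(s)-\kappa s/\mu$. By Fatou's lemma, $\liminf_{\beta\to\infty}\mu^{-1}b(\kappa s)\ge g(s)$. Since $\mu/\kappa=\beta^{1/H}\mu^{1-1/H}$, Lemma \ref{lpin} yields
\[
 \liminf_{\beta\to\infty}\frac{\lambda(\beta)}{\beta^{1/H}\mu^{1-1/H}}\ge\frac{g(s)}s .
\]
It remains to take the supremum over $s$.
\end{proof}

\begin{remark}
If the walk has jump rate $\kappa$, as in \cite{KMV}, a change of time shows that the exponent equals $\kappa\lambda(\beta\kappa^{-H})$. For $\beta=1$ and $\kappa\to0$ it is asymptotic to $\Lambda(\log(1/\kappa))^{1-1/H}$. Setting $H=1/2$ formally recovers the $1/\log(1/\kappa)$ law of \cite{CKM,CMS}.

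The same scaling applies to the lattice equation of \cite{BGHS} with linear noise of equal intensity at all sites,
\[
 du_i=\big(\nu(u_{i-1}-2u_i+u_{i+1})-m u_i\big)\,dt+\sigma u_i\,dB^H_i,\qquad i\in\Z,
\]
where $\nu,\sigma>0$. The total mass of its Feynman--Kac solution, started from a point mass, decays exponentially if $m>2\nu\lambda(\sigma(2\nu)^{-H})$. It grows exponentially if the reverse strict inequality holds. By Theorem \ref{tmain}, this threshold is finite.
\end{remark}

\section{Appendix}\label{s5}

We prove here the two general lemmas used above. The first is loosely analogous to the combination of temperedness and the discrete Gronwall lemma in \cite{BGHS}. It requires no independence in space, and none within a block of $m$ steps.

\begin{lemma}\label{lenv}
Let $m,n\ge1$ be integers and let $K\ge1$. Let $Y_j(z)$, for $0\le j<n$ and $z\in\Z^d$, be real random variables with $\EE e^{Y_j(z)}\le K$. Group them into the blocks
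\[
 \big(Y_j(z):\ im\le j<(i+1)m,\ z\in\Z^d\big),\qquad i\ge0 .
\]
Suppose that the blocks with even $i$ are independent, and that the same is true of the blocks with odd $i$. Then
\[
 \mathcal L=\sup_{z_0=0,\,z_1,\dots,z_n}\ \sum_{j<n}\big(Y_j(z_j)-|z_{j+1}-z_j|\big)
\]
satisfies $\EE\mathcal L\le Cn\log(2Km)$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
If $m>n$ there is only one block, and we may replace $m$ by $n$. If $m\le n$, we add variables equal to zero until $n$ is a multiple of $m$. This at most doubles $n$ and does not decrease $\mathcal L$. So we may assume that $n=Nm$.

For $i<N$ and $x\in\Z^d$ define the envelope
\[
 M_i(x)=\log\sum_{im\le j<(i+1)m}\ \sum_{z\in\Z^d}\exp\Big(Y_j(z)-\frac{|z-x|}{2m}\Big).
\]
Then $\EE e^{M_i(x)}\le CKm^{d+1}$.

Given a sequence $(z_j)$, let $x_i=z_{im}$, and let $l_i$ be the sum of $|z_{j+1}-z_j|$ over block $i$. For $j$ in that block we have $|z_j-x_i|\le l_i$, and hence $Y_j(z_j)\le M_i(x_i)+l_i/(2m)$. The contribution of the block to the sum is therefore at most
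\[
 mM_i(x_i)-l_i/2\le mM_i(x_i)-|x_{i+1}-x_i|/2 .
\]
Bounding the supremum by a sum, we find
\[
 e^{\mathcal L/(2m)}\le\sum_{x_1,\dots,x_N}\ \prod_{i<N}\exp\Big(\frac{M_i(x_i)}2-\frac{|x_{i+1}-x_i|}{4m}\Big),\qquad x_0=0 .
\]
For fixed $(x_i)$, separate the even and the odd blocks by the Cauchy--Schwarz inequality and use independence. This gives $\EE\prod_ie^{M_i(x_i)/2}\le(CKm^{d+1})^{N/2}$. Each of the $N$ sums over $x_{i+1}$ contributes a factor of at most $Cm^d$. By Jensen's inequality,
\[
 \EE\mathcal L\le2m\log\EE e^{\mathcal L/(2m)}\le2n\log\big(CK^{1/2}m^{(3d+1)/2}\big). \qedhere
\]
\end{proof}

On $\R^d$ the variance $R_t$ need not be bounded uniformly over paths, so $\log Z_t$ need not be a Lipschitz function of the noise. We use instead the dual form of Talagrand's transport inequality \cite{Tal,BG}. It reads as follows. Let $w$ be a standard Gaussian vector in $\R^N$, and let $f_1,f_2$ be measurable, with $f_2(w)$ integrable. If $f_1(x)\le f_2(y)+\|x-y\|_2^2/2$ for all $x,y$, then
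\begin{equation}\label{BG}
 \EE e^{f_1(w)}\le e^{\EE f_2(w)} .
\end{equation}

\begin{lemma}\label{lconc}
Let $\beta,\theta,t>0$ and $\delta\in(0,1)$. Put $\beta'=\beta/(1-\delta)$ and $\Theta=\delta\log\E\exp(\theta\beta^2R_t/(2\delta))$. Then
\[
 \EE Z_t(\beta)^\theta\le e^{\theta[(1-\delta)F_t(\beta')+\Theta]},\qquad
 \EE Z_t(\beta')^{-\theta(1-\delta)}\le e^{\theta[-F_t(\beta)+\Theta]} .
\]
\end{lemma}

\begin{proof}
Let $h\in\R^N$ be the vector of the first $N$ coordinates of $h_t(X)$ in an orthonormal basis, so that $\|h\|_2^2\le R_t$. Let $w$ be the corresponding coordinates of $W$, and put $Z^N(\beta,x)=\E e^{\beta\langle x,h\rangle}$. For $x,y\in\R^N$,
\[
 \beta\langle x,h\rangle\le\beta\langle y,h\rangle+\frac{\|x-y\|_2^2}{2\theta}+\frac{\theta\beta^2R_t}2 .
\]
By H\"older's inequality, the functions
\[
 f_1=\theta\log Z^N(\beta,\cdot),\qquad f_2=\theta(1-\delta)\log Z^N(\beta',\cdot)+\theta\Theta
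\]
satisfy $f_1(x)\le f_2(y)+\|x-y\|_2^2/2$. We apply \eqref{BG} to the pair $(f_1,f_2)$ and to the pair $(-f_2,-f_1)$. This proves both inequalities for $Z^N$.

It remains to let $N\to\infty$. The variables $e^{\beta\langle w,h\rangle}$ converge almost surely, and by Lemma \ref{lmom} c) they are bounded in $L^4(\Pw\otimes\PP)$. Hence $Z^N(\beta,w)\to Z_t(\beta)$ in $L^2(\PP)$. The logarithms are uniformly integrable, since $\beta\E\langle w,h\rangle\le\log Z^N\le Z^N$. Their means therefore converge to $F_t(\beta)$. The same is true at $\beta'$, and Fatou's lemma completes the proof.
\end{proof}

\end{document}
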